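\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Universal optimality of rational interpolation and the limits of resolution power on an interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every linear approximation method on an interval is matched by rational interpolation with preassigned poles. For any $n$-dimensional space there is one interpolation formula at $n$ nodes whose error on every Cauchy kernel is at most that of the space, up to an explicit factor independent of the space and of $n$. We then determine exactly which combinations of resolution constant, geometric rates for analytic functions, and root-exponential rates for endpoint singularities a single linear method can have. All of them are attained by rational interpolation. In particular, a method that matches the Chebyshev rate on one Bernstein ellipse needs $\pi$ points per wavelength, and a method with two points per wavelength cannot converge geometrically. We give the optimal curve between these extremes in closed form. Half the Chebyshev rate, for example, costs about $2.11$ points per wavelength.
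\end{abstract}

\noindent\textbf{Key words.} resolution power, rational interpolation, endpoint singularities, $n$-widths, Blaschke products

\noindent\textbf{AMS subject classifications.} 41A20, 41A25, 41A46, 65D05

\section{Introduction}
A spectral method on an interval is usually judged by its rate of convergence and by the number of points per wavelength (ppw) it needs for oscillatory functions. Chebyshev interpolation converges like $\rho^{-n}$ for functions analytic in the Bernstein ellipse $E_\rho$, and needs $\pi$ ppw \cite{GO}. Trigonometric interpolation needs only two, but requires periodicity. Many constructions aim to close this gap, among them mapped polynomials \cite{KTE,HT}, prolate functions \cite{Boyd} and Fourier extensions \cite{AH}. For functions with endpoint singularities, Adcock and Richardson \cite{AR} and Adcock, Mart\'in-Vaquero and Richardson \cite{AMR} designed variable transforms for the same purpose. Each construction has a parameter that brings the resolution constant towards $2$, and in each the convergence deteriorates in this limit. The analyses treat one method at a time. They do not say whether the loss is unavoidable, or what a better method would look like.

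Lower bounds for all methods are known when there is a single objective. Two ppw is the Nyquist limit \cite{Landau}. The best geometric rate for one region of analyticity is given by a condenser capacity \cite{Widom,FM}, and the best root-exponential rate is known for one class of singular functions \cite{BH,Sug,TOS}. Rational functions attain these rates. They also give optimal separable approximations of the Cauchy kernel on a fixed pair of real sets \cite{Moussa}; see \cite{Webb} for upper bounds on complex sets and \cite{Huy} for a comparison with piecewise polynomials. A general-purpose method, however, must serve many classes with the same $n$ degrees of freedom, and one-class results do not say what it can achieve. Nor does the impossibility theorem of \cite{PTK}, which concerns stability for equispaced data.

This paper has two aims. The first is to show that no linear method improves on rational interpolation, even when all poles of the target function are considered at once. Given any $n$-dimensional space $V\subset C[-1,1]$, Theorem \ref{t:dom} provides a rational interpolation operator $I_B$ at $n$ nodes such that
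\[
\Big\|\frac1{a-\cdot}-I_B\frac1{a-\cdot}\Big\|\le C(a)\,\dist\Big(\frac1{a-\cdot},V\Big)\qquad\text{for every }a\in\C\setminus[-1,1],
\]
where $C(a)$ is explicit and does not depend on $V$ or $n$.

The second is to list everything that linear methods can do. We attach to each method a probability measure $\sigma$ on the closed unit disc, which describes the poles of a rational method that matches it. Theorem \ref{t:main} states that a collection of requirements can be met by one method if and only if one measure satisfies the corresponding conditions in Table \ref{tab:main}. For Bernstein ellipses this gives the following answer to the question raised above. The rate $\rho^{-\theta n}$, $0<\theta\le1$, is compatible with $r$ ppw exactly when
\begin{equation}\label{e:frontier}
r\ge r_*(\theta):=2(\cos\phi+\phi\sin\phi),\qquad\text{where }\ \phi+\cot\phi=\frac{\pi}{2\theta},\quad 0<\phi\le\frac\pi2 .
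\end{equation}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|l|l}
functions & requirement & condition on $\sigma$\\ \hline
waves & $r$ ppw & balayage at least $|\sin s|\,ds/(2r)$\\
analytic in $\Omega$ & error $e^{-\kappa n}$ & Green potential at least $\kappa$ outside $\Omega$\\
singular at $\pm1$ & error $e^{-\gamma\sqrt n}$ & atoms at $\pm1$ of mass at least \eqref{e:m}
\end{tabular}
\caption{The classification of Theorem \ref{t:main}. Any number of requirements may be imposed together.}\label{tab:main}
\end{table}

The topological tool is the Borsuk argument of Fisher and Micchelli \cite{FM}, which has relatives in best rational approximation \cite{BCQ}. They apply it on the region of analyticity of a given class. We apply it on the complement of the interval, where it produces a single Blaschke product that does not depend on any class. The interpolation nodes are the rational Chebyshev points of \cite{VDBW}, and the poles near the endpoints follow the tapering principle of \cite{Gan,TNW}.

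\subsection*{Outline}
Definitions are collected in \S\ref{s:pre}. The interpolation scheme is analyzed in \S\ref{s:interp} and compared with an arbitrary space in \S\ref{s:dom}. The classification is stated in \S\ref{s:class}, where its conditions are shown to be necessary, and \S\ref{s:suff} shows that they are sufficient. Explicit trade-offs follow in \S\ref{s:trade}, and comparisons with existing methods in \S\ref{s:comp}.

We write $\|\cdot\|$ for the uniform norm on $[-1,1]$ and for the total mass of a measure. Functions are complex-valued, $k_a(x)=1/(a-x)$ and $e_\omega(x)=e^{i\omega x}$. Constants $c,C>0$ may change from line to line but never depend on $n$.

\section{Preliminaries}\label{s:pre}
A \emph{method} is a sequence of subspaces $V_n\subset C[-1,1]$ with $\dim V_n\le n$, and its error is $E_n(f)=\dist(f,V_n)$. Every linear scheme with range $V_n$ has at least this error, whatever data it uses and however ill-conditioned it is.

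\subsection{Resolution power}
The wave $e_\omega$ has $|\omega|/\pi$ wavelengths in $[-1,1]$. A method \emph{has resolution $r\in(0,\infty]$} if
\begin{equation}\tag{R}
\sup_{|\omega|\le\pi n/r'}E_n(e_\omega)\to0\qquad\text{for every }r'>r .
\end{equation}
This is vacuous for $r=\infty$, and the least such $r$ is the resolution constant. The definition in \cite{AMR} tests one frequency at a time against a fixed tolerance. For arbitrary spaces the whole band must be tested, since $V_n$ may contain any given wave.

\subsection{Convergence rates}
Let $\Omega\subset\C$ be an open set containing $[-1,1]$. A method \emph{has geometric rate $\kappa>0$ on $\Omega$} if
\begin{equation}\tag{G}
\limsup_{n\to\infty}E_n(f)^{1/n}\le e^{-\kappa}\qquad\text{for every $f$ analytic in }\Omega .
\end{equation}
For $0<\beta<\pi$ let $\Lambda_\beta=\{z:|\arg\frac{1+z}{1-z}|<\beta\}$ be the lens associated with the exponential transform. For $0<\tau\le1$ let $X_{\beta,\tau}$ be the Banach space of functions $f=p+f_0$, where $p$ is a polynomial of degree at most one, $f_0$ is analytic in $\Lambda_\beta$, and the norm $\|p\|+\sup_{\Lambda_\beta}|f_0(z)|/|1-z^2|^\tau$ is finite. A method \emph{has root-exponential rate $\gamma>0$ on $X_{\beta,\tau}$} if
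\begin{equation}\tag{S}
\limsup_{n\to\infty}E_n(f)^{1/\sqrt n}\le e^{-\gamma}\qquad\text{for every }f\in X_{\beta,\tau}.
\end{equation}

\subsection{Conformal maps}
The map $a=J(\alpha)=\frac12(\alpha+\alpha^{-1})$ takes the unit disc $\D$ conformally onto the complement of $[-1,1]$ in the Riemann sphere. It satisfies
\begin{equation}\label{e:J}
|1-\alpha^2|^2=4|\alpha|^2|1-a^2|,\qquad a-\cos s=\frac{(1-\alpha e^{is})(1-\alpha e^{-is})}{2\alpha}.
\end{equation}
The map $t=i\pi+2\log\frac{1+\alpha}{1-\alpha}$ takes $\D$ onto the strip $0<\Im t<2\pi$. We have $a=\tanh(t/2)$, and $\alpha\to\pm1$ as $\Re t\to\pm\infty$. The variables $a$, $\alpha$ and $t$ are always related in this way, and we regard a function of one as a function of the others. The two arcs of $\partial\Lambda_y$ correspond to the lines $\Im t=y$ and $\Im t=2\pi-y$. On them, for fixed $0<y<\pi$,
\begin{equation}\label{e:arcs}
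|1-a^2|\asymp e^{-|\Re t|},\qquad |da|=\tfrac12|1-a^2|\,|dt|,\qquad |\alpha|\asymp1 .
\end{equation}
We also put
\[
A(\alpha)=\frac{|1-\alpha^2|}{1-|\alpha|^2}=\frac1{\sin(\frac12\Im t)}.
\]
This is the hyperbolic cosine of the hyperbolic distance (curvature $-1$) from $\alpha$ to the real diameter.

\subsection{Potentials}
Let
\[
g(\alpha,\zeta)=\log\Big|\frac{1-\bar\zeta\alpha}{\alpha-\zeta}\Big|,\qquad P(\zeta,s)=\frac{1-|\zeta|^2}{|e^{is}-\zeta|^2}
\]
be the Green function and the Poisson kernel of $\D$. Note that $g=0$ for $|\zeta|=1$. A finite positive measure $\sigma$ on $\overline\D$ has Green potential $G^\sigma(\alpha)=\int g(\alpha,\zeta)\,d\sigma(\zeta)$, which is superharmonic in $\D$. Its balayage $\hat\sigma$ is the measure on the unit circle for which $\int\varphi\,d\hat\sigma$ is the $\sigma$-integral of the harmonic extension of $\varphi$. Thus $\|\hat\sigma\|=\|\sigma\|$.

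If $\sigma_n\to\sigma$ weakly on $\overline\D$, then $\hat\sigma_n\to\hat\sigma$ weakly. Since $g$ is nonnegative and lower semicontinuous, we also have
\begin{equation}\label{e:descent}
\liminf_{n\to\infty}\min_KG^{\sigma_n}\ge\min_KG^\sigma\qquad\text{for compact }K\subset\D .
\end{equation}
If $B$ is a finite Blaschke product with zeros $\zeta_j$ and $\sigma_B=\sum_j\delta_{\zeta_j}$, then
\begin{equation}\label{e:B}
-\log|B|=G^{\sigma_B},\qquad \frac{d}{ds}\arg B(e^{is})=\sum_jP(\zeta_j,s)=2\pi\frac{d\hat\sigma_B}{ds}.
\end{equation}
In the strip, $g(t,t_0)=\log|\sinh\frac{t-\bar t_0}4/\sinh\frac{t-t_0}4|$. For $t_0=v_0+iy_0$ this gives
\begin{equation}\label{e:strip}
\begin{gathered}
\int_\R g(v+iy,t_0)\,dv=\min\{y(2\pi-y_0),\,y_0(2\pi-y)\},\\
g(v+iy,t_0)\le Ce^{-|v-v_0|/2}\quad\text{for }|v-v_0|\ge1,
\end{gathered}
\end{equation}
with $C$ absolute. Indeed, the integral vanishes at $y=0$ and $y=2\pi$ and is piecewise linear in $y$, with a jump of $-2\pi$ in slope at $y_0$.

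\section{Approximation strategy}\label{s:interp}
\subsection{Rational Chebyshev interpolation}
Let $B$ be a Blaschke product of degree $n\ge1$ with zeros $\zeta_j$. Put $B^*(\alpha)=\overline{B(\bar\alpha)}=1/B(1/\alpha)$, $\Theta=BB^*$, and
\[
q_B(x)=\prod_{j=1}^n(1-2\zeta_jx+\zeta_j^2),\qquad \mathcal R_B=\{p/q_B:\deg p<n\}.
\]
The poles allowed in $\mathcal R_B$ are the points $J(\zeta_j)$, and a zero at the origin gives a pole at infinity. If $B$ has $l$ zeros at the origin, then $\mathcal R_B$ contains all polynomials of degree less than $l$.

The formula
\[
T_B(J(\alpha))=\frac12\Big(\frac1{B(\alpha)}+\frac1{B(1/\alpha)}\Big)=\frac{1+\Theta(\alpha)}{2B(\alpha)}
\]
defines a rational function $T_B$ of degree $n$ with denominator $q_B$. Write $\Theta(e^{is})=e^{2i\Phi(s)}$, where $\Phi$ increases from $0$ to $n\pi$ on $[0,\pi]$. Then $|T_B(\cos s)|=|\cos\Phi(s)|$. So $T_B$ has the $n$ simple zeros $x_j=\cos s_j\in(-1,1)$ given by $\Phi(s_j)=(j-\frac12)\pi$. Interpolation from $\mathcal R_B$ at these nodes is the operator
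\[
I_Bf(x)=T_B(x)\sum_{j=1}^n\frac{f(x_j)}{T_B'(x_j)(x-x_j)} .
\]
For $B=\alpha^n$ it is Chebyshev interpolation. Appendix \ref{a:stab} shows that $I_B$ is stable in the mean-square sense, with constant one, for every $B$.

\subsection{Error analysis}
\begin{lemma}\label{l:upper}
For every $a\in\C\setminus[-1,1]$,
\begin{equation}\label{e:upper}
\|k_a-I_Bk_a\|\le\frac{8A(\alpha)^2}{|\alpha|\,|1-a^2|}\,|B(\alpha)| .
\end{equation}
\end{lemma}
\begin{proof}
By continuity we may assume $B(\alpha)\ne0$. The function $(1-T_B(x)/T_B(a))/(a-x)$ lies in $\mathcal R_B$ and equals $k_a$ at the nodes. Hence
\[
k_a(x)-I_Bk_a(x)=\frac{2B(\alpha)}{1+\Theta(\alpha)}\,\frac{T_B(x)}{a-x},\qquad |T_B(x)|\le1 .
\]
The function $F=1/(1+\Theta)$ has positive real part in $\D$. On the real diameter $\Theta=|B|^2$, so $0<F\le1$ there. By the Schwarz--Pick lemma, $\log|F|$ is $1$-Lipschitz in the hyperbolic metric. Therefore $|F(\alpha)|\le2A(\alpha)$.

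Next, both factors $1-\alpha e^{\pm is}$ in \eqref{e:J} have modulus at least $1-|\alpha|$. One of them has modulus at least $\frac12|1-\alpha^2|$, because $1-\alpha^2=(1-\alpha e^{is})+\alpha e^{is}(1-\alpha e^{-is})$. Thus
\[
|a-x|\ge\frac{(1-|\alpha|)|1-\alpha^2|}{4|\alpha|}\ge\frac{|1-\alpha^2|^2}{8A(\alpha)|\alpha|}=\frac{|\alpha|\,|1-a^2|}{2A(\alpha)} .
\]
Combining the two estimates gives \eqref{e:upper}.
\end{proof}

If $f=\frac1{2\pi i}\int_\Gamma f(a)k_a\,da$ on $(-1,1)$, it follows that
\begin{equation}\label{e:hermite}
\|f-I_Bf\|\le\frac4\pi\int_\Gamma\frac{A(\alpha)^2}{|\alpha|\,|1-a^2|}\,|f(a)|\,|B(\alpha)|\,|da| .
\end{equation}

\section{Comparison with an arbitrary space}\label{s:dom}
We need a functional that annihilates a given space and whose Cauchy transform is a known multiple of a Blaschke product. Let
\[
L(\alpha)=2-\log(1-\alpha^2),\qquad W(\alpha)=\frac1{(1-\alpha^2)L(\alpha)^2}.
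\]
We have $|L|\ge2-\log|1-\alpha^2|>1$ and $|1-R^2e^{2is}|\ge2R|\sin s|$. Since $1/(y\log^2y)$ is integrable at $0$, the function $W$ belongs to the Hardy space $H^1$. Let $\nu$ be the image of the measure $|W(e^{is})|\,ds/2\pi$ under $s\mapsto\cos s$. For a finite Blaschke product $B$ define
\[
\ell_B(f)=\frac1{2\pi}\int_0^{2\pi}f(\cos s)\,B(e^{is})W(e^{is})\,ds,\qquad\text{so that}\quad|\ell_B(f)|\le\int|f|\,d\nu .
\]
By \eqref{e:J}, $k_a(\cos s)=2\alpha P_\alpha(s)/(1-\alpha^2)$, where $P_\alpha(s)=\sum_{j\in\mathbb Z}\alpha^{|j|}e^{ijs}$. As $BW\in H^1$, this gives
\begin{equation}\label{e:cauchy}
\ell_B(k_a)=B(\alpha)U(\alpha),\qquad U(\alpha)=\frac{2\alpha}{(1-\alpha^2)^2L(\alpha)^2}.
\end{equation}

\begin{lemma}\label{l:borsuk}
If $V\subset C[-1,1]$ has dimension at most $n$, then there is a Blaschke product $B$ of degree at most $n$ such that $\ell_B$ vanishes on $V$. For any such $B$ and every $a\in\C\setminus[-1,1]$,
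\begin{equation}\label{e:lower}
|B(\alpha)|\le2\|\nu\|\,|\alpha|\,|1-a^2|\,|L(\alpha)|^2\,\dist(k_a,V).
\end{equation}
\end{lemma}
\begin{proof}
The existence argument is that of \cite{FM}. By the Carath\'eodory--Fej\'er theorem \cite{Gar}, for each $c\in\C^{n+1}\setminus\{0\}$ there is a unique $F_c\in H^\infty$ of least norm whose first $n+1$ Taylor coefficients are $c$. Moreover, $B_c=F_c/\|F_c\|_{H^\infty}$ is a Blaschke product of degree at most $n$, possibly a unimodular constant.

The quantity $\|F_c\|_{H^\infty}$ is a norm of $c$, so it is continuous. By uniqueness and normal families, $c\mapsto B_c$ is continuous for locally uniform convergence. Being bounded, it is also continuous for weak-$*$ convergence on the circle. Clearly $B_{-c}=-B_c$. If $f_1,\dots,f_n$ span $V$, then $c\mapsto(\ell_{B_c}(f_j))_{j=1}^n$ is a continuous odd map from $S^{2n+1}$ to $\R^{2n}$. By Borsuk's theorem it has a zero.

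For such a $B$ we have $|\ell_B(k_a)|\le\|\nu\|\dist(k_a,V)$. Now use \eqref{e:cauchy} and \eqref{e:J}.
\end{proof}

This leads to our first main result.

\begin{theorem}\label{t:dom}
There is an absolute constant $C_0$ with the following property. For every $n\ge1$ and every subspace $V\subset C[-1,1]$ of dimension at most $n$, there is a Blaschke product $B$ of degree $n$ such that
\[
\|k_a-I_Bk_a\|\le C_0\,\frac{\log^2\big(2+|1-a^2|^{-1}\big)}{\sin^2\big(\frac12\arg\frac{1+a}{1-a}\big)}\,\dist(k_a,V)\qquad\text{for all }a\in\C\setminus[-1,1].
\]
\end{theorem}
\begin{proof}
Take the product from Lemma \ref{l:borsuk} and add zeros at the origin until its degree is $n$. This preserves \eqref{e:lower}. Substituting into \eqref{e:upper} gives the bound $16\|\nu\|A^2|L|^2\dist(k_a,V)$. Finally, $|L|\le C\log(2+|1-a^2|^{-1})$ by \eqref{e:J}.
\end{proof}

The factor in this theorem is bounded away from the interval. It grows only logarithmically as $a$ approaches an endpoint from outside a lens. Since $B$ does not depend on $a$, the estimate can be integrated against any Cauchy representation.

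\section{Classification of linear methods}\label{s:class}
A \emph{specification} consists of a number $r\in(0,\infty]$, a set $\mathcal G$ of pairs $(\Omega,\kappa)$, and a set $\mathcal S$ of triples $(\beta,\tau,\gamma)$. The sets may be empty or infinite. A method \emph{meets} the specification if it satisfies (R), satisfies (G) for every pair, and satisfies (S) for every triple. Put
\[
K_\Omega=\{\alpha\in\D:J(\alpha)\notin\Omega\},
\]
which is a compact subset of $\D$ containing $0$, and
\begin{equation}\label{e:m}
h(u)=\sup_{(\beta,\tau,\gamma)\in\mathcal S}\frac{(\gamma-\tau u)_+}{\beta},\qquad m=\frac1\pi\int_0^\infty h(u)\,du ,
\end{equation}
with $h=0$ if $\mathcal S$ is empty.

\begin{theorem}\label{t:main}
For any specification the following are equivalent.
\begin{enumerate}
\item[(a)] Some method meets it.
\item[(b)] There is a probability measure $\sigma$ on $\overline\D$ such that
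\begin{enumerate}
\item[(i)] $G^\sigma\ge\kappa$ on $K_\Omega$ for every $(\Omega,\kappa)\in\mathcal G$;
\item[(ii)] $d\hat\sigma\ge|\sin s|\,ds/(2r)$ on $[0,2\pi)$;
\item[(iii)] $\sigma(\{1\})\ge m$ and $\sigma(\{-1\})\ge m$.
\end{enumerate}
\item[(c)] There are Blaschke products $B_n$ of degree $n$ for which it is met with $\|f-I_{B_n}f\|$ in place of $E_n(f)$.
\end{enumerate}
\end{theorem}

Taking the specification to consist of everything a given method achieves, we see that one rational interpolation method achieves all of it too.

Clearly (c) implies (a). In the rest of this section we assume (a) and prove (b). The converse construction is in \S\ref{s:suff}.

\subsection{The pole measure of a method}
To keep track of resolution we first enlarge the spaces slightly.

\begin{lemma}\label{l:Bn}
There are Blaschke products $B_n$ of degree at most $n+o(n)$ such that $\ell_{B_n}$ vanishes on $V_n$. If $r<\infty$, they can be chosen so that also
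\begin{equation}\label{e:gap}
\int_{-\omega_n}^{\omega_n}|\ell_{B_n}(e_\xi)|^2\,d\xi\to0\qquad\text{for some }\omega_n\text{ with }\omega_n/n\to\pi/r .
\end{equation}
\end{lemma}
\begin{proof}
For $r=\infty$ this is Lemma \ref{l:borsuk}. Otherwise, (R) and a diagonal argument give $\omega_n$ with $\omega_n/n\to\pi/r$, and positive $\delta_n\to0$, such that $E_n(e_\xi)\le\delta_n$ for $|\xi|\le\omega_n$. Let $Q$ be the orthogonal projection onto $V_n$ in $L^2(\nu)$. Consider
\[
T:L^2(-\omega_n,\omega_n)\to L^2(\nu),\qquad T\varphi=\int\varphi(\xi)(e_\xi-Qe_\xi)\,d\xi .
\]
Its squared Hilbert--Schmidt norm is at most $2\omega_n\delta_n^2\|\nu\|$. Hence only $o(n)$ singular values exceed $\delta_n^{1/2}$. The corresponding left singular vectors lie in the range of $T$, so they are continuous. Adjoin them to $V_n$ and apply Lemma \ref{l:borsuk} to the enlarged space. The resulting functional satisfies
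\[
\Big|\int\varphi(\xi)\,\ell_{B_n}(e_\xi)\,d\xi\Big|=|\ell_{B_n}(T\varphi)|\le\|\nu\|^{1/2}\delta_n^{1/2}\|\varphi\|_{L^2}
\]
for all $\varphi$, which gives \eqref{e:gap}.
\end{proof}

Put $\sigma_n=\sigma_{B_n}/n$ and pass to a subsequence along which $\sigma_n\to\sigma$ weakly. Then $\|\sigma\|\le1$. We show that $\sigma$ satisfies (i)--(iii). This suffices, since these conditions survive the addition of mass.

\subsection{Geometric convergence}
Let $(\Omega,\kappa)\in\mathcal G$ and $0<\kappa'<\kappa$. Apply the uniform boundedness principle in the Fr\'echet space of functions analytic in $\Omega$. It gives a compact set $Z$, with $[-1,1]\subset Z\subset\Omega$, such that
\[
E_n(f)\le Ce^{-\kappa'n}\max_Z|f| .
\]
Enlarge $Z$ so that no component of $\Omega\setminus Z$ is relatively compact in $\Omega$. By Runge's theorem the inequality then holds for $f=k_a$ whenever $a\notin Z$. By \eqref{e:lower} and \eqref{e:B}, $G^{\sigma_n}\ge\kappa'-O(1/n)$ locally uniformly on the open set $\{\alpha\ne0:J(\alpha)\notin Z\}$.

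The mean of $g(\cdot,\zeta)$ over a closed disc in $\D$ is a continuous function of $\zeta\in\overline\D$. So $G^\sigma$ has mean at least $\kappa'$ over every closed disc in this open set. Being superharmonic, it is at least $\kappa'$ throughout the set. The set contains a punctured neighbourhood of $0$, so the bound holds at $0$ as well. Hence $G^\sigma\ge\kappa'$ on $K_\Omega$, and (i) follows.

\subsection{Resolution power}
Suppose $r<\infty$. The idea is that a unimodular function with no low frequencies must wind quickly; compare the Fourier formula for the degree in \cite{Bre}.

Write $\tilde f(\xi)=\int f(x)e^{i\xi x}dx$. For $0<s<\pi$ put $b_n(\cos s)=B_n(e^{is})$. Fix a real $\chi\in C_c^\infty(-1,1)$ and set
\[
f_n=\chi b_n,\qquad \psi(\cos s)=\chi(\cos s)/U(e^{is}).
\]
Then $\psi\in C_c^\infty(-1,1)$ does not depend on $n$. For $\Im a<0$, which corresponds to $\Im\alpha>0$, we have $k_a=i\int_0^\infty e^{-i\xi a}e_\xi\,d\xi$. Thus \eqref{e:cauchy} becomes
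\[
B_n(\alpha)U(\alpha)=i\int_0^\infty e^{-i\xi a}\,\ell_{B_n}(e_\xi)\,d\xi .
\]
Put $a=x-iy$, multiply by $\psi(x)e^{i\xi'x}$, integrate over $x$, and let $y\downarrow0$. Since $|\ell_{B_n}(e_\xi)|\le\|\nu\|$ and $\tilde\psi$ decays rapidly, we obtain
\[
\tilde f_n(\xi')=i\int_0^\infty\ell_{B_n}(e_\xi)\,\tilde\psi(\xi'-\xi)\,d\xi .
\]

This has two consequences. First, $|\tilde f_n(\xi')|\le C(1+|\xi'|)^{-2}$ for $\xi'<0$. Second, for fixed $0<\varepsilon<1$,
\[
\int_{-\infty}^{(1-\varepsilon)\omega_n}|\tilde f_n(\xi')|^2\,d\xi'\to0 .
\]
To see the latter, split the $\xi$-integral at $\omega_n$. The part over $[0,\omega_n]$ tends to zero in $L^2(\R)$, by \eqref{e:gap} and Young's inequality. The other part is at most $C(1+\omega_n-\xi')^{-2}$ for $\xi'\le\omega_n$.

Since $|f_n|=|\chi|$, Plancherel's theorem now gives
\[
\int if_n'\overline{f_n}\,dx=\frac1{2\pi}\int_\R\xi'|\tilde f_n(\xi')|^2\,d\xi'\ge(1-\varepsilon)\,\omega_n\int\chi^2\,dx-o(n).
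\]
On the other hand, $\int\chi\chi'\,dx=0$, so by \eqref{e:B}
\[
\int if_n'\overline{f_n}\,dx=\int_0^\pi\chi(\cos s)^2\,\frac d{ds}\arg B_n(e^{is})\,ds=2\pi n\int_0^\pi\chi(\cos s)^2\,d\hat\sigma_n(s).
\]
Divide by $2\pi n$, let $n\to\infty$, and then let $\varepsilon\to0$. This yields
\[
\int_0^\pi\chi(\cos s)^2\,d\hat\sigma(s)\ge\frac1{2r}\int_0^\pi\chi(\cos s)^2\sin s\,ds ,
\]
which is (ii) on the upper semicircle. Since $\ell_{B^*}(e_\xi)=\overline{\ell_B(e_{-\xi})}$, the products $B_n^*$ also satisfy \eqref{e:gap}. Applying the same argument to them gives (ii) on the lower semicircle.

\subsection{Endpoint singularities}
Let $(\beta,\tau,\gamma)\in\mathcal S$, $\beta<\beta'<\pi$ and $0<\gamma'<\gamma$. By uniform boundedness, $E_n(f)\le Ce^{-\gamma'\sqrt n}\|f\|_{X_{\beta,\tau}}$. For $a\in\partial\Lambda_{\beta'}\setminus\{\pm1\}$ and $z\in\Lambda_\beta$ we have $|a-z|\ge c\max\{|1-a^2|,|1-z^2|\}$. This follows from
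\[
\tanh\frac t2-\tanh\frac{t'}2=\frac{\sinh\frac{t-t'}2}{\cosh\frac t2\cosh\frac{t'}2},
\]
because $\Im(t-t')$ stays away from $2\pi\mathbb Z$. The identity
\[
k_a(z)=\frac1{1-a^2}\Big(\frac{1-z^2}{a-z}-(a+z)\Big)
\]
then shows that $\|k_a\|_{X_{\beta,\tau}}\le C|1-a^2|^{-1-\tau}$. By \eqref{e:lower} and \eqref{e:arcs},
\begin{equation}\label{e:lines}
|B_n(v+iy)|\le C(1+|v|)^2\,e^{\tau|v|-\gamma'\sqrt n},\qquad y\in\{\beta',\,2\pi-\beta'\}.
\end{equation}

Choose finitely many disjoint compact intervals $Y_j\subset(0,\infty)$. For each, choose a triple $(\beta_j,\tau_j,\gamma_j)\in\mathcal S$ and numbers $\beta_j',\gamma_j'$ as above. The supremum of
\[
m'=\frac1\pi\sum_j\int_{Y_j}\frac{\gamma_j'-\tau_ju}{\beta_j'}\,du
\]
over all such choices is $m$, since $h$ is an increasing limit of maxima over finite subsets of $\mathcal S$. For a function $F$ on the strip put
\[
M_n(F)=\sum_j\frac1{2\pi\beta_j'}\int_{\sqrt n\,Y_j}\big[F(v+i\beta_j')+F(v+i(2\pi-\beta_j'))\big]\,dv .
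\]
By \eqref{e:lines}, $M_n(-\log|B_n|)\ge m'n-o(n)$.

Now consider a single zero $t_0=v_0+iy_0$ of $B_n$. By \eqref{e:strip}, the integrals of $g(\cdot,t_0)$ over the two full lines at heights $\beta_j'$ and $2\pi-\beta_j'$ add up to at most $\beta_j'(2\pi-y_0)+y_0\beta_j'=2\pi\beta_j'$. So each $j$ contributes at most $1$ to $M_n(g(\cdot,t_0))$. For a small fixed $c>0$, the point $v_0$ is within $c\sqrt n$ of at most one of the intervals $\sqrt n\,Y_j$, and of none if $v_0\le c\sqrt n$. The decay in \eqref{e:strip} therefore gives
\[
M_n(g(\cdot,t_0))\le\mathbf 1_{\{v_0>c\sqrt n\}}+Ce^{-c\sqrt n/2}.
\]
Summing over the zeros, we find that at least $m'n-o(n)$ of them satisfy $\Re t>c\sqrt n$. These zeros tend uniformly to $\alpha=1$. Hence $\sigma(\{1\})\ge m'$, and so $\sigma(\{1\})\ge m$. The point $-1$ is treated in the same way. This proves (iii), and completes the proof that (a) implies (b).

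\section{Choice of poles}\label{s:suff}
We now assume (b) and prove (c). Write $\sigma=\sigma'+m(\delta_1+\delta_{-1})$. The positive measure $\sigma'$ still satisfies (i) and (ii). For $n\ge2$ we take
\[
B_n(\alpha)=\alpha^2\,B_n^{\rm end}(\alpha)\,B_n^{\rm int}(\alpha),
\]
where $B_n^{\rm end}$ has degree $2m_n$, with $m_n=\max\{\lfloor mn\rfloor-1,0\}$, and $B_n^{\rm int}$ has degree $d_n=n-2-2m_n$. Since $2m\le1$ we have $d_n\ge0$, and $d_n/n\to\|\sigma'\|$. The bound \eqref{e:hermite} can only decrease when $B$ acquires another factor, so the two factors can be designed separately.

\subsection{Endpoint singularities}
Place the zeros of $B_n^{\rm end}$ at $t=\pm v_j+i\pi$, where
\[
\frac n\pi\int_0^{v_j/\sqrt n}h(u)\,du=j,\qquad j=1,\dots,m_n .
\]
The corresponding poles are the real numbers $\pm\coth(v_j/2)$. On any interval, the number of points $\pm v_j$ differs by $O(1)$ from the integral of the density $\frac{\sqrt n}\pi h(|v|/\sqrt n)$. If $(\beta,\tau,\gamma)\in\mathcal S$, this density is at least $(\gamma\sqrt n-\tau|v|)_+/(\pi\beta)$.

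Fix such a triple and $0<\vartheta<1$, and choose $y$ with $\vartheta\beta<y<\beta$. The function $v\mapsto g(v+iy,i\pi)$ is continuous and positive, and has integral $\pi y$ by \eqref{e:strip}. It therefore dominates a nonnegative, compactly supported step function with integral $\pi\vartheta\beta$. Summing this minorant over the zeros gives
\[
-\log|B_n^{\rm end}(v+iy)|\ge\vartheta\,(\gamma\sqrt n-\tau|v|)-C,\qquad v\in\R .
\]
By symmetry the same holds at height $2\pi-y$.

Let $f=p+f_0\in X_{\beta,\tau}$. The factor $\alpha^2$ ensures that $I_{B_n}p=p$. Apply \eqref{e:hermite} to $f_0$ on $\Gamma=\partial\Lambda_y$, where $A$ is constant. By \eqref{e:arcs},
\[
\|f-I_{B_n}f\|\le C\int_\R e^{-\tau|v|}\,e^{-\vartheta(\gamma\sqrt n-\tau|v|)}\,dv\le Ce^{-\vartheta\gamma\sqrt n}.
\]
Letting $\vartheta\to1$ gives (S).

\subsection{Resolution power}
For $0<\eta<1$ let $\sigma'_\eta$ be the image of $\sigma'$ under $\zeta\mapsto\eta\zeta$. Choose Blaschke products $B_{n,\eta}$ of degree $d_n$, with zeros in $|\zeta|\le\eta$, such that $\sigma_{B_{n,\eta}}/n\to\sigma'_\eta$ weakly.

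Suppose $r<\infty$, so that $\sigma'\ne0$. The balayage of $\sigma_\eta'$ has a continuous, strictly positive density $p_\eta$. By (ii),
\[
p_\eta(s)=\frac1{2\pi}\int P(\eta e^{is'},s)\,d\widehat{\sigma'}(s')\ge\frac1{2r}\Big|\frac1{2\pi}\int_0^{2\pi}P(\eta e^{is'},s)\sin s'\,ds'\Big|=\frac{\eta|\sin s|}{2r}.
\]
Let $\alpha=Re^{is}$ with $\eta<R<1$. As $n\to\infty$, the function $-\frac1n\log|B_{n,\eta}(\alpha)|$ tends uniformly in $s$ to
\[
G^{\sigma'_\eta}(Re^{is})=2\pi(1-R)\,p_\eta(s)+O((1-R)^2).
\]
Also $|\Im a|=\frac12(R^{-1}-R)|\sin s|$. So for $|\omega|\le\pi\eta^2n/r$,
\[
\tfrac1n\log|e^{i\omega a}|\le2\pi\eta(1-R)\,p_\eta(s)+O((1-R)^2).
\]
Both $O$-terms are uniform in $s$ as $R\to1$. Since $\eta<1$ and $\min p_\eta>0$, we may fix $R$ so close to $1$ that $|e^{i\omega a}B_{n,\eta}(\alpha)|\le Ce^{-cn}$ on $|\alpha|=R$. Then \eqref{e:hermite} gives
\begin{equation}\label{e:waves}
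\sup_{|\omega|\le\pi\eta^2n/r}\|e_\omega-I_Be_\omega\|\le C_\eta e^{-c_\eta n}
\end{equation}
for every $B$ that has $B_{n,\eta}$ as a factor.

Finally take $B_n^{\rm int}=B_{n,\eta_n}$. We let $\eta_n\to1$ so slowly that $\sigma_{B_n^{\rm int}}/n\to\sigma'$ and, if $r<\infty$, the right-hand side of \eqref{e:waves} tends to zero. This gives (R).

\subsection{Geometric convergence}
Let $(\Omega,\kappa)\in\mathcal G$ and $0<\kappa'<\kappa$. By (i) and lower semicontinuity,
\[
Z=[-1,1]\cup J\big(\{G^{\sigma'}\le\kappa'\}\big)
\]
is a compact subset of $\Omega$. Choose a cycle $\Gamma$ in $\Omega\setminus Z$ for which Cauchy's formula holds on $Z$ for all $f$ analytic in $\Omega$. On $\Gamma$ we have $G^{\sigma'}>\kappa'$. By \eqref{e:descent}, $|B_n^{\rm int}|\le e^{-\kappa'n}$ on $\Gamma$ for large $n$. Now \eqref{e:hermite} gives $\|f-I_{B_n}f\|=O(e^{-\kappa'n})$, and hence (G). This completes the proof of Theorem \ref{t:main}. \qed

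\section{Optimal trade-offs}\label{s:trade}
\subsection{A single inequality}
Suppose that $\mathcal G$ consists of finitely many pairs $(\Omega_j,\kappa_j)$, with each $\Omega_j$ bounded and simply connected. Let $u_j$ be the continuous function on $\overline\D$ that is $1$ on $K_{\Omega_j}$, $0$ on the circle, and harmonic in between.

Consider all nonnegative superharmonic functions on $\D$ that are at least $\kappa_j$ on $K_{\Omega_j}$ for each $j$. By the minimum principle each of them dominates $\max_j\kappa_ju_j$. So the lower semicontinuous regularization $u_{\mathcal G}$ of their infimum lies between $\max_j\kappa_ju_j$ and $\sum_j\kappa_ju_j$, and it is the least member of the family. It is harmonic off $\bigcup_jK_{\Omega_j}$ \cite[Ch.~5]{AG}. Hence $u_{\mathcal G}=G^\lambda$ for a measure $\lambda$ of compact support in $\D$. The balayage $\hat\lambda$ has density
\[
w(s)=-\frac1{2\pi}\,\partial_Ru_{\mathcal G}(Re^{is})\big|_{R=1}.
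\]
For a single pair, $u_{\mathcal G}=\kappa_1u_1$. For empty $\mathcal G$, $w=0$.

\begin{theorem}\label{t:ineq}
Such a specification can be met if and only if
\begin{equation}\label{e:ineq}
\int_0^{2\pi}\max\Big\{w(s),\frac{|\sin s|}{2r}\Big\}\,ds+\frac2\pi\int_0^\infty h(u)\,du\le1 .
\end{equation}
\end{theorem}
\begin{proof}
Let $\sigma$ satisfy (b). By (i), $G^\sigma\ge G^\lambda$. For continuous $\varphi\ge0$ and $\zeta\in\D$, the quantity
\[
\frac1{2\pi\log(1/R)}\int_0^{2\pi}g(Re^{is},\zeta)\,\varphi(s)\,ds
\]
is at most $\max\varphi$. As $R\to1$ it tends to the harmonic extension of $\varphi$ at $\zeta$. Integrating against $\sigma$ and $\lambda$ and using dominated convergence, we get $\hat\sigma\ge\hat\lambda$. Together with (ii), this shows that the absolutely continuous part of $\hat\sigma$ has mass at least the first term in \eqref{e:ineq}. By (iii), its atoms have mass at least the second term.

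Conversely, consider the sum of $\lambda$, the measure $(|\sin s|/(2r)-w(s))_+\,ds$ on the circle, and $m(\delta_1+\delta_{-1})$. It satisfies (i)--(iii), and its mass is the left-hand side of \eqref{e:ineq}.
\end{proof}

Thus oscillation and analyticity share degrees of freedom, and are charged through a pointwise maximum. Endpoint singularities need their own.

\subsection{Between two and $\pi$ points per wavelength}
\begin{corollary}\label{c:ellipse}
Let $0<\theta\le1$. A method with geometric rate $\theta\log\rho$ on a single Bernstein ellipse $E_\rho$ has resolution constant at least $r_*(\theta)$, defined in \eqref{e:frontier}. Conversely, one rational interpolation method has resolution $r_*(\theta)$ and rate $\theta\log\rho$ on every $E_\rho$. In particular, the Chebyshev rate $\theta=1$ requires $\pi$ points per wavelength.
\end{corollary}
\begin{proof}
Here $K_\Omega=\{|\alpha|\le1/\rho\}$ and $w=\theta/(2\pi)$. For $r\ge\pi/\theta$ the left-hand side of \eqref{e:ineq} equals $\theta$. For $r\le\pi/\theta$, put $\sin\phi=\theta r/\pi$ with $0<\phi\le\pi/2$. The left-hand side is then
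\[
\frac{2\theta\phi}\pi+\frac{2\cos\phi}r=\frac2r(\cos\phi+\phi\sin\phi)=\frac{2\theta}\pi(\phi+\cot\phi),
\]
which decreases strictly with $\phi$. It equals $1$ precisely at the values in \eqref{e:frontier}. For the converse, use Theorem \ref{t:main} with
\begin{equation}\label{e:opt}
\sigma=\theta\,\delta_0+\Big(\frac{|\sin s|}{2r_*(\theta)}-\frac\theta{2\pi}\Big)_+ds ,
\end{equation}
whose potential is $\theta\log(1/|\alpha|)$.
\end{proof}

The optimal method \eqref{e:opt} has a fraction $\theta$ of its poles at infinity. The others lie just above and below the central subinterval $|x|<\cos\phi$.

\begin{remark}
If $\eta$ is kept fixed in \S\ref{s:suff}, this method retains the rate $\theta\log\rho$ and has resolution $r_*(\theta)/\eta^2$. Its error on resolved waves is then exponentially small by \eqref{e:waves}, and its Lebesgue constant is $O(\log n)$ by Lemma \ref{l:stab}.
\end{remark}

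At the other end of the curve, geometric convergence fails even for individual rational functions.

\begin{corollary}\label{c:nyq}
If a method has resolution $2$, then
\[
\limsup_{n\to\infty}E_n(k_a)^{1/n}=1\qquad\text{for almost every }a>1 .
\]
\end{corollary}
\begin{proof}
Let $\sigma=\lim\sigma_n$ be the measure of \S\ref{s:class}. Since $\|\sigma\|\le1$, condition (ii) forces $d\hat\sigma=\frac14|\sin s|\,ds$. Any mass of $\sigma$ in $\D$ would make $\hat\sigma$ dominate a positive multiple of $ds$. Hence $\sigma(\D)=0$.

The integral of $g(\cdot,\zeta)$ over a compact subinterval of $(0,1)$ is continuous in $\zeta\in\overline\D$ and vanishes on the circle. So the integral of $G^{\sigma_n}$ over this subinterval tends to zero. By Fatou's lemma, $\liminf G^{\sigma_n}(\alpha)=0$ for almost every $\alpha\in(0,1)$. It remains to note that \eqref{e:lower} gives $E_n(k_a)\ge c(a)\exp(-nG^{\sigma_n}(\alpha))$.
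\end{proof}

\subsection{Unknown singularity exponent}
The best parameters of a variable transform method depend on $\tau$ \cite{AMR}, and so do the nodes that attain the optimal rate $\sqrt{\pi\beta\tau}$ \cite{Sug,TOS}. The cost of not knowing $\tau$ can now be computed exactly.

\begin{corollary}
Fix $0<\beta<\pi$, $0<\tau_0\le\tau_1\le1$ and $\mu>0$. One method can have root-exponential rate $\mu\sqrt{\pi\beta\tau}$ on $X_{\beta,\tau}$ for all $\tau\in[\tau_0,\tau_1]$ if and only if
\[
\mu\le\Big(1+\frac14\log\frac{\tau_1}{\tau_0}\Big)^{-1/2}.
\]
\end{corollary}
\begin{proof}
Let $b=\mu\sqrt{\pi\beta}$. On $b/(2\sqrt{\tau_1})\le u\le b/(2\sqrt{\tau_0})$ we have $\beta h(u)=b^2/(4u)$. To the left and right of this range the supremum is attained at $\tau_1$ and $\tau_0$, respectively. The three ranges, from left to right, give
\[
\beta\int_0^\infty h(u)\,du=\frac{3b^2}8+\frac{b^2}8\log\frac{\tau_1}{\tau_0}+\frac{b^2}8 .
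\]
Substitute this into \eqref{e:ineq}, with $w=0$ and $r=\infty$.
\end{proof}

\section{Comparisons}\label{s:comp}
Table \ref{tab:r} lists values of \eqref{e:frontier}. Since $r_*(\theta)=2+4\theta^2/\pi^2+O(\theta^4)$, most of the gap between $\pi$ and $2$ can be closed at a modest cost in convergence.

\begin{table}[ht]
\centering
\begin{tabular}{c|cccccc}
$\theta$ & $0.25$ & $0.5$ & $0.75$ & $0.9$ & $0.97$ & $1$\\ \hline
$r_*(\theta)$ & $2.03$ & $2.11$ & $2.31$ & $2.57$ & $2.83$ & $\pi$
\end{tabular}
\caption{The least resolution constant compatible with convergence like $\rho^{-\theta n}$ on $E_\rho$.}\label{tab:r}
\end{table}

For Fourier extension to an interval twice as long, \cite{AH} proves a resolution bound of $2\sqrt2\approx2.83$. The rate obtained there is capped at $(1+\sqrt2)^{-n}$, in $n$ degrees of freedom, even for entire functions. At the same resolution, \eqref{e:opt} gives $\theta\approx0.97$ on every ellipse, and therefore supergeometric convergence for entire functions.

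The parametrized exponential transform of \cite{AMR} reaches any $r>2$, with root-exponential error bounds for analytic and singular functions alike. For any $r>2$, a small $\theta$ and a small $\gamma$ satisfy \eqref{e:ineq}. Hence one rational method combines that resolution with root-exponential convergence on a given $X_{\beta,\tau}$ and geometric convergence for all analytic functions. Corollary \ref{c:nyq} shows that no linear method can do this at $r=2$.

\begin{remark}
Our results concern spaces chosen before the function is seen. Nonlinear approximation with free poles can be faster for an individual function. They also concern analyticity in subsets of the plane. The rates $\exp(-cn/\log n)$ of double-exponential methods \cite{AMR} use continuation onto many sheets around the endpoints. Theorem \ref{t:main} constrains those methods on the classes in (R), (G) and (S), but it does not classify rates on multi-sheeted classes.
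\end{remark}

\appendix
\section{Stability of the interpolation scheme}\label{a:stab}
The first part of the following lemma is the Erd\H{o}s--Tur\'an argument for a Bernstein--Szeg\H{o} weight.

\begin{lemma}\label{l:stab}
For every Blaschke product $B$ of degree $n\ge1$,
\[
\frac1\pi\int_0^\pi|I_Bf(\cos s)|^2\,ds\le\max_j|f(x_j)|^2 .
\]
If the zeros of $B$ lie in $|\zeta|\le\eta<1$, then also $\|I_Bf\|\le C_\eta\log(n+1)\max_j|f(x_j)|$.
\end{lemma}
\begin{proof}
The rational function $H=(1-\Theta)/(1+\Theta)$ has positive real part in $\D$ and is real on the real axis. On the circle it is imaginary, apart from simple poles at $e^{\pm is_j}$. By the Herglotz representation,
\[
H(\alpha)=\sum_{j=1}^n\lambda_j\frac{1-\alpha^2}{1-2\alpha x_j+\alpha^2},\qquad\lambda_j>0,\qquad\sum_j\lambda_j=H(0)\le1 .
\]
The kernel $(1-\alpha^2)/(1-2\alpha\cos s+\alpha^2)$ has mean $1$ over $[0,\pi]$, and $H-1$ vanishes at the $2n$ zeros of $\Theta$, counted with multiplicity. So the quadrature rule with nodes $x_j$ and weights $\lambda_j$ is exact, for the measure $ds/\pi$, on these kernels and the corresponding $\alpha$-derivatives. They span $\{p/|q_B|^2:\deg p<2n\}$, which contains $|I_Bf|^2$. This gives the first claim.

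For the second, note that $\sin s_j\le\pi|\cos s-\cos s_j|/|s-s_j|$ for $s\in[0,\pi]$. The $j$th cardinal function at $\cos s$ therefore has modulus
\[
\frac{|\cos\Phi(s)|\sin s_j}{\Phi'(s_j)\,|\cos s-\cos s_j|}\le\frac{\pi|\cos\Phi(s)|}{\Phi'(s_j)\,|s-s_j|}.
\]
By \eqref{e:B}, $\Phi'\asymp n$ with constants depending only on $\eta$. So this is at most $C_\eta\min\{1,(n|s-s_j|)^{-1}\}$, and the $s_j$ are at least $c_\eta/n$ apart. Summing over $j$ gives the result.
\end{proof}

\end{document}
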